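\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[prop]{Assumption}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}\renewcommand{\phi}{\varphi}
\newcommand{\1}{\mathbf 1}\newcommand{\cR}{\mathcal R}\newcommand{\cJ}{\mathcal J}
\newcommand{\be}{\begin{equation}}\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Precise local large deviations for arbitrary log-convex weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the local probabilities of sums of i.i.d.\ heavy-tailed integer-valued random variables whose weights are eventually log-convex. No analyticity, smoothness or moment is assumed. To any prescribed relative accuracy, and uniformly on the whole axis, the answer is a Gaussian term plus terms with a bounded number of big jumps. One big jump suffices under a tilted form of L\'evy's condition. This condition is also necessary if the variance is finite and the increments of $-\log p(k)$ are convex, and it can fail when all moments are finite. As an application, three theorems of Ercolani, Jansen and Ueltschi hold without their analyticity assumptions, extend to $p(k)=c\exp(-(\log k)^\beta)$ for all $\beta>1$, and have a counterpart for $c\exp(-k/(\log k)^\beta)$. For these weights we give a two-term formula with uniform relative error $O(1/n)$.
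\end{abstract}
\maketitle

\section{Introduction}

This article has two aims. The first is to evaluate the local probabilities $\P(S_n=m)$ of a sum of $n$ independent, identically distributed (i.i.d.) heavy-tailed random variables, when all that is known about the weights $p(k)=e^{-q(k)}$ is that $q$ is eventually concave. The second is to decide when the answer reduces to two terms, one for many small steps and one for a single big jump. The competition between these terms governs the onset of condensation in the zero-range process \cite{AGL}.

Our starting point is the work of Ercolani, Jansen and Ueltschi \cite{EJU}. Their Theorems 2.9--2.11 give the two-term asymptotics for $m-\E S_n\gg\sqrt n$. They assume that $q$ extends analytically to a half-plane and satisfies several inequalities, among them $\log x\ll xq'(x)\le\alpha q(x)$ with $\alpha<1$. For tail probabilities, results on the whole axis go back to A.~V.~Nagaev \cite{N69}, S.~V.~Nagaev \cite{N79} and Rozovskii \cite{Ro}. Local or integro-local versions are known for regularly varying weights \cite{Do}, under intermediate regular variation in the domain of attraction of the normal law \cite{BBY}, and for tails $\exp(-x^\alpha L(x))$ with $0<\alpha<1$ and $L$ smooth and slowly varying \cite{BM,Mo}. Denisov, Dieker and Shneer \cite{DDS} treat general locally subexponential laws in the big-jump domain. Their Lemma 2.5 also gives a sufficient condition for neglecting two or more large summands.

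One would like the two-term formula to hold for every log-convex law with enough moments. We show that it does not, and we identify a condition that is sufficient in general and necessary under the sign conditions $q'>0$, $q''<0$, $q'''>0$ of \cite{EJU} and finite variance. What does hold for every log-convex law is a formula with several big jumps, whose number is bounded in terms of the desired accuracy.

The proofs use real variables and Fourier inversion, and borrow several ideas. Truncation at the natural scale followed by tilting is used in \cite{Ro,DDS,BBY}. Replacing small jumps by a Gaussian variable is familiar for L\'evy processes \cite{AR}; Burov \cite{Bu} studies a related hierarchy for sums, without tilting, numerically and at the level of rate functions. The comparison of a log-convex function with a sum of exponentials goes back to Erd\H os and K\H ov\'ari \cite{EK}. The quantity $\exp(xq'(x)-q(x))$ appears in Pitman's criterion for subexponentiality \cite{Pi}.

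Section \ref{sec:results} contains the results and applications, and Section \ref{sec:strategy} outlines the proofs. Sections \ref{sec:tools} and \ref{sec:gauss} supply the estimates, which are combined in Section \ref{sec:proofs}.

\section{Results}\label{sec:results}

The letters $c,C$ denote positive constants that may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$, $f\sim g$ if $f/g\to1$, and $f\ll g$ if $f/g\to0$.

\subsection{Preliminaries}
Let $X,X_1,X_2,\dots$ be i.i.d.\ with values in $\N_0$ and $p(k)=\P(X=k)>0$ for all $k\in\N_0$. A shift by one gives the setting of \cite{EJU}. Write $S_n$ and $M_n$ for the sum and the maximum of $X_1,\dots,X_n$, and $\mu,\sigma^2$ for the mean and variance of $X$ when they are finite. The following assumption is in force throughout.

\begin{assumption}\label{ass:main}
There is a concave $q:\N_0\to\R$ such that $p(k)=e^{-q(k)}$ for all large $k$, and $h(k):=q(k)-q(k-1)\to0$.
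\end{assumption}

This says that $p$ is eventually log-convex and that its generating function has radius of convergence $1$. The sequence $h$ is positive and nonincreasing. Set
\[
\Delta(k)=q(k)-kh(k),\qquad A=\exp\Bigl(\sum_k|q(k)+\log p(k)|\Bigr).
\]
Then $\Delta$ is nondecreasing, and we may take $A=1$ if $p$ is log-convex on all of $\N_0$. For $x\in\N_0$ and $t\in\R$ put
\[
w_t(k)=p(k)e^{tk},\quad G_x(t)=\sum_{k\le x}w_t(k),\quad\phi_x=\log G_x,\quad U_x(t)=\sum_{k\le x}k^2w_t(k).
\]
Under $\P_{x,t}$ the variables are i.i.d.\ with weights $w_t(k)/G_x(t)$, $0\le k\le x$. If $t\le h(x)$, then $e^{tk-q(k)}$ is nonincreasing on $[0,x]$ and $w_t(k)\le Ae^{-\Delta(k)}$ for $1\le k\le x$.

\subsubsection*{Chords and tilts}
Given $v_0\in\N_0$, let $v_j$ be the largest integer $v>v_{j-1}$ such that on $[v_{j-1},v]$ the sequence $q$ exceeds its chord by at most $1$. It exists because $q(k)\to\infty$ and $q(k)/k\to0$. Write $J_j=(v_{j-1},v_j]$ and let $\ell_j(k)=t_jk-\psi_j$ be the chord over $[v_{j-1},v_j]$, extended to all $k$.

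Take $v_0=0$ and fix positive integers $n,m,T,K$. The tilt that we use when the largest summand lies in $J_j$ is
\[
\tau_j=\operatorname*{argmin}_{t\le t_j}\bigl(n\phi_{v_j}(t)-mt\bigr);\qquad\text{set }s_j^2=n\phi_{v_j}''(\tau_j).
\]
Let $j_*$ be the largest $j$ with $v_{j-1}<m$ and $(t_j-\tau_j)s_j\ge T$. The small steps term is
\[
V=\frac{\exp(n\phi_{v_j}(\tau_j)-m\tau_j)}{\sqrt{2\pi}\,s_j}\quad\text{with }j=j_*.
\]
If there is no such $j$, set $j_*=0$ and $V=0$. Let $\cJ=\{j>j_*: v_{j-1}<m\}$. For $j\in\cJ$, let $b_j$ be the smallest $b\in\N_0$ with $n\P_{v_j,\tau_j}(X>b)\le K$. The Gaussian substitute for $\P(S_r=y,\,M_r\le b_j)$ is
\[
\mathcal N_{j,r}(y)=\exp\bigl(r\phi_{b_j}(\tau_j)-\tau_jy\bigr)\,\P\bigl(y-\tfrac12<W\le y+\tfrac12\bigr),
\]
where $W$ is normal with mean $r\phi_{b_j}'(\tau_j)$ and variance $r\phi_{b_j}''(\tau_j)$. The term with $k$ big jumps is
\[
D_k=\binom nk\sum_{j\in\cJ}\ \sum_{\substack{y_1,\dots,y_k>b_j\\ \max_i y_i\in J_j}}p(y_1)\cdots p(y_k)\,\mathcal N_{j,n-k}(m-y_1-\dots-y_k).
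\]

\subsubsection*{The tilted L\'evy condition and cutoffs}
The condition for a single big jump is
\be\label{L}\tag{L}
\rho(x):=\frac{x^3p(x)e^{xh(x)}}{\sum_{k\le x}k^2p(k)e^{kh(x)}}\longrightarrow0\qquad(x\to\infty).
\ee
If $xh(x)$ is bounded, it reads $x^3p(x)\ll\E[X^2;X\le x]$, a local form of L\'evy's condition for attraction to the normal law. It allows infinite variance.

A sequence of positive integers $a=a_n$ is a \emph{cutoff} if there are numbers $t_0=t_0(n)$ with
\be\label{cutoff}
h(a+1)\le t_0\le h(a),\qquad nU_a(t_0)\asymp a^2.
\ee
Cutoffs exist if $\liminf U_x(h(x))/x^2=0$, which will hold whenever we use them. Indeed, for large $n$ the smallest $a\ge1$ with $nU_a(h(a+1))\le a^2$ has $nU_a(h(a))>(a-1)^2$, and $U_a$ is continuous. If
\be\label{moment}
\sum_kk^2e^{-\Delta(k)}<\infty,
\ee
then $k^3e^{-\Delta(k)}\to0$ by monotonicity, so \eqref{L} holds, and $a=\lfloor\sqrt n\rfloor$ is a cutoff.

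Given a cutoff, let $I_r(y)=\sup_t(ty-r\phi_a(t))$. For $0<y<ra$ the supremum is attained at a point $\eta_r(y)$. The saddle point approximation \cite{Da} for the truncated variables is
\[
\Gamma_r(y)=\frac{e^{-I_r(y)}}{\sqrt{2\pi r\phi_a''(\eta_r(y))}}\qquad(r\mu/2\le y\le2r\mu).
\]
We set $\Gamma_r(y)=0$ for all other $y$.

\subsection{Main theorems}
The first theorem needs nothing beyond Assumption \ref{ass:main}.

\begin{theorem}\label{thm:all}
For every $\eps>0$ there are $T$ and $K$, depending only on $\eps$ and $A$, such that for all $n,m\ge4K$,
\[
\Bigl|\P(S_n=m)-V-\sum_{k=1}^{2K}D_k\Bigr|\le\eps\,\P(S_n=m).
\]
\end{theorem}

In particular, the same $T$ and $K$ serve all log-convex weights. Letting $\eps\to0$ slowly with $n$ gives an asymptotic equivalent, uniform in $m\ge n$, in which the number of big jumps grows as slowly as we please. We do not determine the best dependence of $K$ on $\eps$.

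\begin{theorem}\label{thm:two}
Suppose that \eqref{L} holds. Then $\mu<\infty$, and for every cutoff, as $n\to\infty$, uniformly in $m\ge n\mu$,
\begin{gather}
\P(S_n=m)\sim\Gamma_n(m)+n\sum_{x>a_n}p(x)\,\Gamma_{n-1}(m-x),\label{two}\\
\P(\text{two or more summands exceed }a_n\mid S_n=m)\to0.\label{onejump}
\end{gather}
If $\Delta(k)/\log k\to\infty$, the relative error in \eqref{two} is $O(1/n)$, uniformly in $m\ge n\mu$.
\end{theorem}

\begin{theorem}\label{thm:converse}
Suppose that $\sigma^2<\infty$ and that $h$ is eventually convex. If one of the relations \eqref{two}, \eqref{onejump} holds for every cutoff, uniformly in $m\ge n\mu$, then \eqref{L} holds.
\end{theorem}

We make no claim of necessity without these two hypotheses. For smooth weights the sum in \eqref{two} can be evaluated.

\begin{assumption}\label{ass:smooth}
Condition \eqref{moment} holds, and on some half-line $q$ extends to a $C^3$ function with $q''<0$ and $q'''(x)\asymp|q''(x)|/x$.
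\end{assumption}

Take $a=\lfloor\sqrt n\rfloor$, define $x_n^*$ by $n\sigma^2|q''(x_n^*)|=1$ as in \cite{EJU}, and set $f_n(x)=q(x)+I_n(m-x)$.

\begin{theorem}\label{thm:closed}
Suppose that Assumption \ref{ass:smooth} holds and fix a sufficiently small $\delta>0$. For large $n$ and $m\ge n\mu$, the function $f_n$ has at most one critical point $x_n\ge(1+\delta)\max(x_n^*,\sqrt n)$. Uniformly in $m\ge n\mu$,
\be\label{closed}
\P(S_n=m)\sim\frac{e^{-I_n(m)}}{\sqrt{2\pi n\sigma^2}}+\frac{n\,e^{-f_n(x_n)}}{\sqrt{1-n\sigma^2|q''(x_n)|}},
\ee
where the second term is omitted if $x_n$ does not exist.
\end{theorem}

\subsection{Application to stretched exponential laws and logarithmic hazard functions}
Write $m=n\mu+N$. With $\lambda_j$ the coefficients of the Cram\'er series of $X$, set
\[
I_{nr}(N)=\frac{N^2}{2n\sigma^2}-\frac{N^3}{n^2}\sum_{j=0}^{r-1}\lambda_j\Bigl(\frac Nn\Bigr)^j,\qquad f_{nr}(x)=q(x)+I_{nr}(N-x).
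\]

\begin{corollary}\label{cor:EJU}
Suppose that Assumption \ref{ass:smooth} holds, $\Delta(k)/\log k\to\infty$, and $q(k)=O(k^\alpha)$ with $\alpha\in(0,1)$. Fix $r$ with $(r+3)(1-\alpha)>2$. Then in \eqref{closed}:
\begin{enumerate}
\item[(a)] $f_n$ and $x_n$ may be replaced by $f_{nr}$ and a local minimizer $x_{nr}=x_n+o(\sqrt n)$ of $f_{nr}$;
\item[(b)] $I_n(m)$ may be replaced by $I_{nr}(N)$ if $N=o(n)$;
\item[(c)] the first term may be dropped if $N\gg n^{1/(2-\alpha)}$.
\end{enumerate}
In particular, for such $r$, the asymptotic formulas of \cite[Theorems 2.9--2.11]{EJU} hold without the analyticity Assumptions 2.2 and 2.3 of that article.
\end{corollary}

The proof is in Appendix \ref{app}. For $q(x)=(\log x)^\beta+\mathrm{const}$ with $\beta>1$, we have $\Delta(x)\sim(\log x)^\beta$ and $q'''(x)\sim2|q''(x)|/x$. So the corollary covers the range $1<\beta\le2$, which is left open in \cite[Section 2.4]{EJU}. For these weights, and for $q(x)=x^\alpha+\mathrm{const}$, formula \eqref{two} has relative error $O(1/n)$.

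\subsection{Application to nearly exponential laws}
Let $q(x)=x/(\log x)^\beta+\mathrm{const}$ for large $x$, with $\beta>0$. Then $\Delta(x)\sim\beta x/(\log x)^{\beta+1}$ and $q'''(x)\sim|q''(x)|/x$. Hence \eqref{closed} holds, and so does \eqref{two} with error $O(1/n)$. The critical scale $N=x_n^*+n\sigma^2q'(x_n^*)$ of \cite{EJU} is now of order $n/(\log n)^\beta$. There $n(N/n)^r\to\infty$ for every $r$, so $I_n$ takes the place of the truncated Cram\'er series.

Fast decay alone does not imply the two-term formula.

\begin{prop}\label{prop:example}
There are log-convex weights satisfying Assumption \ref{ass:main}, with $h$ convex and $p(k)\le C\exp(-k/\log k)$ for $k\ge2$, for which \eqref{L} fails. Thus all moments are finite, but each of \eqref{two} and \eqref{onejump} fails for some cutoff.
\end{prop}

\section{Proof strategy}\label{sec:strategy}

\textbf{Step 1: Monotone tilts.} On the event $M_n\in J_j$ we may truncate at $v_j$. Every tilt $t\le t_j$ then produces weights that decrease up to a constant factor. Such laws obey a uniform local limit theorem, which yields $V$.

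\textbf{Step 2: A lower bound.} The chords satisfy $\sum_je^{\psi_j-t_jk}\le Cp(k)$. This replaces the Laplace representation that \cite{EJU} derives from analyticity. It shows that the Chernoff bounds for the events $\{S_n=m,\,M_n\in J_j\}$, $j\in\cJ$, add up to at most a constant times $\P(S_n=m)$.

\textbf{Step 3: Gaussian approximation.} By Step 2, a small absolute error under each tilted law is a small relative error in $\P(S_n=m)$. Either the small summands have a nearly Gaussian sum, or the big jumps smooth out the difference. This gives Theorem \ref{thm:all}.

\textbf{Step 4: One cutoff.} Under \eqref{L} the tilted second moments vary slowly, uniformly in the tilt, so one truncation level serves for all $m$. If \eqref{L} fails, some tilted weights are nearly flat at the scale of the fluctuations. This gives Theorems \ref{thm:two} and \ref{thm:converse}.

\textbf{Step 5: The critical point.} Laplace's method gives Theorem \ref{thm:closed}. A concavity estimate disposes of degenerate critical points.

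\section{Almost decreasing laws. Chords}\label{sec:tools}

Put $B=eA^2$. A sequence $w$ is \emph{almost decreasing} if $w(k)\le Bw(l)$ whenever $0\le l\le k$. In this section constants depend only on $A$. In the first two lemmas, $X,X_1,X_2,\dots$ are i.i.d.\ with an almost decreasing law $\pi\ne\delta_0$ of finite support.

\begin{lemma}\label{lem:llt}
Let $s^2=n\Var X$, $\delta=n\E X^3/s^3$ and $z=(y-n\E X)/s$, where $y$ is an integer.
\begin{enumerate}
\item[(a)] $\Var X\ge c\,\E X^2$.
\item[(b)] $s\,\P(S_n=y)\le C/z^2$ for $z>0$.
\item[(c)] For fixed $Z$, we have $s\,\P(S_n=y)-e^{-z^2/2}/\sqrt{2\pi}\to0$ as $\delta\to0$, uniformly in the law, in $n$, and in $z\ge-Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We adapt Khinchin's representation of monotone laws. Let $\tilde\pi(k)=\max_{l\ge k}\pi(l)$, so that $g=\pi/\tilde\pi\in[1/B,1]$ on the support. Introduce $L$ by
\[
\P(X=k,L=l)=g(k)\bigl(\tilde\pi(l)-\tilde\pi(l+1)\bigr)\qquad(0\le k\le l).
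\]
Given $L$, the law $\pi_L$ of $X$ is within a factor $B$ of the uniform law on $\{0,\dots,L\}$. Hence $\E[X^i\mid L]\asymp L^i$ for $i=1,2,3$ and $\Var(X\mid L)\asymp L^2$, which gives (a). Comparison with the uniform law and Parseval's identity give
\[
|\hat\pi_L(\xi)|\le e^{-c\min(1,L^2\xi^2)}\quad(|\xi|\le\pi),\qquad\int_{-\pi}^\pi|\hat\pi_L|^2\le\frac C{L+1}.
\]
Let $R^2=\sum_{i\le n}L_i^2$ and $r=R^2/\max_iL_i^2$. If $r\ge2$, apply H\"older's inequality with exponents $R^2/L_i^2$ to the factors with $L_i\ge1$, and split the $i$-th integral at $|\xi|=1/L_i$. For $v\ge0$ this yields
\be\label{holder}
\int_{v/R\le|\xi|\le\pi}\prod_i|\hat\pi_{L_i}(\xi)|\,d\xi\le\frac CR\bigl(e^{-cv^2}+e^{-cr}\bigr).
\ee
Thus $\P(S_n=y\mid(L_i))\le C/R$. For $r<2$ this bound follows from the largest $L_i$ alone. We may ignore $R=0$, because $y>0$; in (c) this follows from $n\E X\ge s/\delta$, by Cauchy--Schwarz.

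If $R\le u$, tilting by $e^{k/u}$ changes each $\pi_{L_i}$ by a bounded factor, so the bound $C/R$ persists. With $\mu_i=\E[X_i\mid L_i]$ we have $\E[e^{X_i/u}\mid L_i]\le\exp(\mu_i/u+L_i^2/u^2)$. Therefore
\[
\P(S_n=y\mid(L_i))\le\frac CR\,e^{-y/u}\prod_ie^{\mu_i/u-L_i^2/u^2}\1_{\{L_i\le u\}}\qquad(R\le u).
\]
We use the inequality $e^{x-x^2/2}\le1+x$ for $x\ge0$, as is customary for self-normalized sums \cite{PLS}. Since $cL_i\le\mu_i\le L_i$, it shows that the $i$-th factor is at most $1+\mu_i/u-c\min(L_i/u,L_i^2/u^2)$. Taking expectations,
\be\label{selfnorm}
\P(S_n=y,\ u/2<R\le u)\le\frac Cu\exp\Bigl(-\frac{zs}u-cn\,\E\min\Bigl(\frac Lu,\frac{L^2}{u^2}\Bigr)\Bigr).
\ee
The left side is also at most $Cs^2/u^3$, by Markov's inequality for $R^2$. It is therefore at most $Csu^{-2}e^{-zs/(2u)}$. Summing over dyadic $u$ proves (b).

For (c), fix a small $\eps>0$. Since $\min(x,x^2)\ge x^2-x^3$, for $u\le\eps s$ and $\delta\le c\eps$ we have
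\[
n\,\E\min\Bigl(\frac Lu,\frac{L^2}{u^2}\Bigr)\ge\frac{\eps s}u\,n\,\E\Bigl[\frac{L^2}{(\eps s)^2}-\frac{L^3}{(\eps s)^3}\Bigr]\ge\frac{cs}{\eps u}.
\]
If $\eps$ is small in terms of $Z$, summing \eqref{selfnorm} gives $\P(S_n=y,R\le\eps s)\le C\eps/s$.

Let $\mathcal G=\{R>\eps s,\ \max L_i\le\delta^{1/4}s\}$. We have $\P(\max L_i>\delta^{1/4}s)\le C\delta^{1/4}$. The sum $\sum L_i^2\1_{\{L_i\le s\}}$ has mean at least $cs^2$ and variance at most $C\delta s^4$. So $\P(\mathcal G)\to1$, and
\[
s\,\P(S_n=y,\mathcal G^c)\le C\eps+C\delta^{1/4}/\eps.
\]
By Lyapunov's theorem, $\E[e^{iv(S_n-\E S_n)/s};\mathcal G]\to e^{-v^2/2}$ locally uniformly. By \eqref{holder}, the integral of its modulus over $v_1\le|v|\le\pi s$ is at most $C\eps^{-1}e^{-c\eps^2v_1^2}+o(1)$. Apply Fourier inversion, and let $\delta\to0$, then $v_1\to\infty$, then $\eps\to0$.
\end{proof}

\begin{lemma}\label{lem:feige}
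For all $n\ge2$, we have $\P(S_{n-1}+M_{n-1}<n\E X)\ge c$.
\end{lemma}

\begin{proof}
Put $D=2(1+B)$. We have $\frac12\le\P(X<2\E X)\le(1+B)\P(X<\E X)$, which settles the case $n\le2D$.

For $n>2D$, write $\pi=(1-D/n)\pi'+(D/n)\pi''$, with laws $\pi'$ on $[0,r]$ and $\pi''$ on $[r,\infty)$ for an integer $r$. The law $\pi'$ is almost decreasing, so it gives $[0,r/2]$ mass at least $1/(1+B)$. Its mean $\mu'$ is thus at most $r-r/D$, and $n\E X\ge n\mu'+r$. With probability at least $c$, all $n-1$ variables are drawn from $\pi'$. If $\mu'=0$ we are done. Otherwise we use Feige's inequality \cite{Fe}: a sum of independent nonnegative variables with means at most $1$ is less than its mean plus $1$ with probability at least $1/13$. It gives $S_{n-1}<n\mu'$ with conditional probability at least $1/13$, while $M_{n-1}\le r$.
\end{proof}

We return to the weights $p$.

\begin{lemma}\label{lem:chords}
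Let $v_0$ be arbitrary. For $t\le t_j$, the sequence $w_t$ is almost decreasing on $[0,v_j]$, and $w_t\le Ae^{\psi_j}$ on $J_j$. Moreover $\sum_je^{-\ell_j(k)}\le Cp(k)$ for all $k\in\N_0$, and
\be\label{LB}
\P(S_n=m)\ge cn\sum_je^{\psi_j}\,\E\bigl[e^{-t_j(m-S_{n-1})};\ S_{n-1}+M_{n-1}<m\bigr].
\ee
\end{lemma}

\begin{proof}
The convex sequence $\ell_j-q$ lies in $[-1,0]$ on $J_j$. It is nonnegative and nonincreasing on $[0,v_{j-1}]$, and nonnegative and nondecreasing on $[v_j,\infty)$. This gives the first assertion, and $\ell_j\ge q-1$ everywhere.

By maximality of $v_j$, for every affine $\ell$ the oscillation of $\ell-q$ on $[v_{j-1},v_j+1]$ exceeds $1$. With $\ell=\ell_{j+2}$ we get $\ell_{j+2}(v_{j-1})>q(v_{j-1})+1$. With $\ell=\ell_j$ on $[v_j,v_{j+1}+1]$ we get $\ell_j(v_{j+2})>q(v_{j+2})+1$. As the slopes decrease,
\[
\ell_{j+2}\ge\ell_j+1\ \text{ on }[0,v_{j-1}],\qquad\ell_j\ge\ell_{j+2}+1\ \text{ on }[v_{j+2},\infty).
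\]
So the terms $e^{-\ell_j(k)}$ decay geometrically as $J_j$ moves away from $k$, and their sum is at most $Ce^{-q(k)}$. Finally, the events that $X_i$ is the strict maximum are disjoint. Hence $\P(S_n=m)\ge n\E[p(m-S_{n-1});S_{n-1}+M_{n-1}<m]$, and \eqref{LB} follows.
\end{proof}

\section{Gaussian approximation below a cutoff}\label{sec:gauss}

We begin with an observation that needs only $\mu<\infty$. Suppose $a\to\infty$, $t\ge0$ and $\phi_a'(t)\le3\mu$. Then $t\to0$, since $\phi_a'(t)\to\infty$ for each fixed $t>0$. The laws $\P_{a,t}$ are tight, so they converge to $p$. As $\Var X\ge\P(X=0)\E X^2$ for every nonnegative variable, we get
\be\label{fact}
G_a(t)\to1,\qquad\phi_a''(t)\asymp U_a(t)\qquad(t\ge0,\ \phi_a'(t)\le3\mu).
\ee
For the rest of the section we assume \eqref{L}. Constants may depend on $p$ and on the cutoff. Let $\rho^*(k)=\sup\{\rho(l): l\ge\max(1,\lfloor k/2\rfloor)\}$, which decreases to $0$.

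\begin{lemma}\label{lem:potter}
If $w_t$ is almost decreasing on $[0,x]$, then for $1\le l\le k\le x$,
\[
k^3w_t(k)\le C\rho^*(k)U_k(t),\qquad U_k(t)\le C(k/l)^{1/2}U_l(t),\qquad w_t(k)\le C\rho^*(k)k^{-5/2}.
\]
\end{lemma}

\begin{proof}
Let $k\ge2$ and $i=\lfloor k/2\rfloor$. Concavity gives $e^{(t-h(i))(k-i)}\le Cw_t(k)/w_t(i)\le C$, so $t\le h(i)+C/i$. The ratio $w_t(i)/U_i(t)$ is nondecreasing in $t$, so $i^3w_t(i)\le C\rho(i)U_i(t)$. The first bound follows; it is trivial for $k=1$. It says that $U_k-U_{k-1}\le C\rho^*(k)U_k/k$. Multiplying the ratios $U_k/U_{k-1}$, and using $U_k\le Ck^3U_1$ for bounded $k$, gives the second bound. The third follows from the first two and $U_1(t)\le B$.
\end{proof}

In particular $\mu<\infty$, cutoffs exist, and every cutoff satisfies $c\sqrt n\le a\le Cn^{2/3}$. Fix one, and set
\[
\phi=\phi_a,\quad s(t)^2=n\phi''(t),\quad\omega=na\,w_{t_0}(a),\quad u=\tfrac12\log(1/\omega),\quad t^*=t_0+u/a.
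\]
Then $\omega\le C\rho^*(a)\to0$. Also $u\le q(a)$ for large $n$, so $t^*\to0$. Fix $t_-<0$ with $\E[Xe^{t_-X}]/\E[e^{t_-X}]<\mu/2$. Let $\cR=[t_-,t^*+Z/a]$, where $Z$ is an arbitrary fixed positive number.

\begin{lemma}\label{lem:range}
The following hold uniformly in $t\in\cR$.
\begin{enumerate}
\item[(a)] $G_a(t)\asymp1$ and $s(t)^2\asymp nU_a(t)$. If $t\to0$, then $\phi'(t)\to\mu$.
\item[(b)] $n\E_{a,t}X^3=o(s(t)^3)$, and the conclusion of Lemma \ref{lem:llt}(c) holds for $S_{n-1}$ and $S_n$ under $\P_{a,t}$.
\item[(c)] If $0\le t\le t_0$ and $v$ is bounded, then $t+v/s(t)\in\cR$ for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $\theta=t_0-t\ge0$. Then $w_t$ is almost decreasing on $[0,a]$, and (a) follows from Lemmas \ref{lem:llt}(a) and \ref{lem:potter}. Put $l=\min(a,\lceil1/\theta\rceil)$. Lemma \ref{lem:potter} gives $U_a(t)\ge cU_l(t_0)\ge c(l/a)U_a(t_0)$, so $s(t)^2\ge cla$. It also gives
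\[
\sum_{k\le a}k^3w_t(k)\le CU_l(t_0)\sum_{k=1}^a\rho^*(k)\Bigl(1+\frac kl\Bigr)e^{-\theta k}\le CU_a(t)\sum_{k=1}^l\rho^*(k).
\]
The last sum is $o(\sqrt{la})$ uniformly in $l\le a$, which proves (b). Part (c) follows from
\[
|v|/s(t)\le C/\sqrt{la}\le1/l+C/a\le\theta+C/a.
\]

Now let $t>t_0$ and $\bar s^2=nU_a(t)$. Then $ca\le\bar s\le Ce^{u/2}a$, so $n\bar s\,w_t(a)\le C\omega e^{3u/2}=C\omega^{1/4}$. Let $x$ be the largest $k\le a$ with $h(k)\ge t$. The sequence $w_t$ is almost decreasing on $[0,x]$ and at most $Cw_t(a)$ on $(x,a]$. Hence
\be\label{upper}
n\max_{x<k\le a}w_t(k)=o(1/\bar s),\qquad n\sum_{x<k\le a}k^iw_t(k)=o(\bar s^{\,i})\quad(0\le i\le3).
\ee
Passing from $\P_{a,t}$ to $\P_{x,t}$ therefore changes the point probabilities of the sums by $o(1/\bar s)$ plus a relative error $o(1)$. It changes their means by $o(\bar s)$ and their variances by $o(\bar s^2)$. For $\P_{x,t}$ we get (a) as before, and
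\[
n\sum_{k\le x}k^3w_t(k)\le C\bar s^2\sum_{k=1}^a\rho^*(k)=o(\bar s^3).
\]
Thus Lemma \ref{lem:llt} applies. Since also $a^2w_t(a)=o(a/n)$, both (a) and (b) carry over to $\P_{a,t}$.
\end{proof}

\begin{lemma}\label{lem:tv}
Let $Q(y)=\P(S_{n-1}=y,M_{n-1}\le a)$ and $r\in\{n-1,n\}$. Uniformly in $0\le t\le t_0$,
\[
\sum_ye^{ty}|Q(y)-\Gamma_r(y)|=o(e^{n\phi(t)}).
\]
\end{lemma}

\begin{proof}
Put $s=s(t)$ and $z=(y-r\phi'(t))/s$, and note that $\phi(t)\to0$. By Lemma \ref{lem:range}(b), $e^{ty-n\phi(t)}Q(y)$ is within $o(1)$ in $\ell^1$ of $e^{-z^2/2}/(\sqrt{2\pi}s)$. We prove the same for
\[
e^{ty-n\phi(t)}\Gamma_r(y)\sim\frac{e^{-\Psi(y)}}{\sqrt{2\pi}\,s(\eta)},\qquad\eta=\eta_r(y),\quad\Psi(y)=I_r(y)-ty+r\phi(t),
\]
where $r\mu/2\le y\le2r\mu$. The convex function $\Psi$ has its minimum $0$ at $z=0$, with $\Psi'=\eta-t$ and $\Psi''\sim s(\eta)^{-2}$.

By Lemma \ref{lem:range}(b), the derivative $-n\phi'''/(2s^3)$ of $1/s(\cdot)$ is $o(1)$ on $\cR$. With part (c) this gives $s(\eta)\sim s$ and $\Psi(y)=z^2/2+o(1)$ for bounded $z$. By convexity, $\Psi\ge c|z|-1$ everywhere. Moreover $1/s(\eta)\le C/s+C|\Psi'(y)|$. For $\eta\in\cR$ this follows from the derivative bound, and for $\eta>t^*$ from \eqref{fact}. Since $\Psi'$ is bounded, convexity gives $|\Psi'(y)|e^{-\Psi(y)}\le C(e^{-\Psi(y)}-e^{-\Psi(y\pm1)})$, with the sign of $z$. Hence
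\be\label{tails}
\sum_{|z|>z_1}e^{ty-n\phi(t)}\Gamma_r(y)\le Ce^{-cz_1}\qquad(z_1\ge1),
\ee
which completes the proof. By Chernoff's bound, \eqref{tails} also holds with $Q$ in place of $\Gamma_{n-1}$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

Throughout this section $P=\P(S_n=m)$.

\subsection{Boundedly many big jumps: proof of Theorem \ref{thm:all}}
Constants depend only on $A$. Write $\P_j=\P_{v_j,\tau_j}$, $\theta_j=t_j-\tau_j$, and
\[
H_j=n\exp\bigl(\psi_j+(n-1)\phi_{v_j}(\tau_j)-m\tau_j\bigr).
\]
The law of $X$ under $\P_j$ is almost decreasing, and $n\E_jX\le m$, with equality if $\theta_j>0$.

\emph{Small steps.} Suppose $j=j_*\ge1$. Lemma \ref{lem:chords} gives
\[
\P_j(X=k)\le Be^{-\theta_j\lfloor k/2\rfloor}\P_j(X=\lceil k/2\rceil),
\]
so $\E_jX^3\le C(1+1/\theta_j)\E_jX^2$. Also $s_j^2\ge cn\E_jX^2\ge cm$. Thus Lemma \ref{lem:llt}(c) applies with $z=0$ and $\delta\le C(m^{-1/2}+T^{-1})$. If $T$ and $m$ are large in terms of $\eps$ and $A$, we obtain
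\be\label{Vest}
|\P(S_n=m,M_n\le v_{j_*})-V|\le\eps P/2.
\ee
For $j_*=0$ the left side is zero.

\emph{Lower bound.} Restrict the $j$-th expectation in \eqref{LB} to $M_{n-1}\le v_j$ and tilt by $\tau_j$. This gives
\[
P\ge c\sum_{j\in\cJ}H_j\,\E_j\bigl[e^{-\theta_j(m-S_{n-1})};\ S_{n-1}+M_{n-1}<m\bigr].
\]
The event has probability at least $c$ by Lemma \ref{lem:feige}. If $\theta_j>0$, then $\E_j(m-S_{n-1})^2\le Cs_j^2$, so we may also require $m-S_{n-1}\le Cs_j$. Since $\theta_js_j<T$ on $\cJ$,
\be\label{sumH}
\sum_{j\in\cJ}H_j\le Ce^{CT}P.
\ee

\emph{Gaussian replacement.} Fix $j\in\cJ$, let $b=b_j$, and assume $K\ge8$. Choosing one of the maximal summands uniformly at random, we find
\[
\P(S_n=m,M_n\in J_j)=H_j\,\E_j[(g\chi)(m-S_{n-1})],
\]
where
\[
g=e^{-\psi_j}w_{\tau_j}\1_{J_j},\qquad\chi(x)=\frac{\1_{\{x\ge M_{n-1}\}}}{1+\#\{i<n:X_i=x\}}.
\]
The function $\chi$ is nondecreasing. The function $g$ has supremum and total variation at most $C$. Indeed, on $J_j$ it is the product of $pe^q$ and a log-convex sequence bounded by $1$.

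Arguments $x\le b$ contribute nothing if $b=0$. If $b\ge1$, minimality of $b$ shows that they contribute to the expectation at most
\[
C\,\E_j\chi(b)\le C\,\E_j\frac1{1+\#\{i<n:X_i\ge b\}}\le\frac C{n\P_j(X\ge b)}\le\frac CK.
\]
Call $X_i$, $i<n$, \emph{big} if $X_i>b$. Let $\nu$ be the number of big variables, $\Sigma$ their sum, and $R=S_{n-1}-\Sigma$. Chebyshev's inequality gives $\P_j(\nu\ge2K)\le1/K$. Up to $O(1/K)$, our expectation is therefore
\[
\E_j[F(R);\nu<2K],\qquad F(y)=(g\chi\1_{(b,\infty)})(m-\Sigma-y).
\]
The function $F$ depends only on the big variables. Given $\nu$, the variable $R$ is independent of them and is a sum of $n-1-\nu\ge n/2$ variables with law $\P_{b,\tau_j}$.

Given $\nu$, let $\tilde R$ be an independent normal variable with the same mean and variance as $R$, rounded to the nearest integer. Then $H_j\E_j[F(\tilde R);\nu=k-1]$ is exactly the $j$-th summand of $D_k$. This follows from $n\binom{n-1}{k-1}=k\binom nk$ and the fact that the $k$ tie-breaking weights $\chi$ add up to $1$. We claim that
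\be\label{replace}
\bigl|\E_j[F(R)-F(\tilde R);\nu<2K]\bigr|\le CK^{-1/3}.
\ee

If $b=0$, then $R=\tilde R=0$. Let $b\ge1$ and $\lambda=nb\,\P_j(X=b)$. Lemma \ref{lem:llt}(a) gives $\Var(R\mid\nu)\ge c\lambda b^2$. We use the nonuniform Berry--Esseen inequality \cite[Chapter V]{Pe}: if a sum of i.i.d.\ variables in $[0,b]$ has variance $s^2$, its standardized distribution function differs from the normal one at $z$ by at most $Cb/(s(1+|z|^3))$. So, given $\nu$, the laws of $R$ and $\tilde R$ have Kolmogorov distance at most $C\lambda^{-1/2}$ and Wasserstein distance at most $Cb$. As $F$ has bounded variation, the first bound proves \eqref{replace} when $\lambda\ge K^{2/3}$.

If $\lambda<K^{2/3}$, then $n\P_j(X>b)\ge K-\lambda\ge K/2$. Hence $\P_j(\nu=0)\le e^{-K/4}$, and the law of a big variable has point masses at most $C\lambda/(bK)$. Let $\nu\ge1$. Both $\Sigma$ and $\Sigma+M_{n-1}$ are strictly increasing in each big variable, and $\chi(x)\ne\chi(x-1)$ only if $x-M_{n-1}\in\{0,1\}$. Averaging over one big variable therefore shows that $y\mapsto\E_j[F(y)\mid\nu]$ has Lipschitz constant at most $C\lambda/(bK)$. The Wasserstein bound gives an error $C\lambda/K$, and \eqref{replace} follows.

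By \eqref{Vest}, \eqref{sumH} and \eqref{replace}, the total error is at most $(\eps/2+Ce^{CT}K^{-1/3})P$. Choose first $T$ and then $K$ large. \qed

\subsection{One big jump: proof of Theorem \ref{thm:two}}
Write $P=P_0+P_1+P_2$ according to whether none, one, or at least two summands exceed $a$. Let $\eta=\eta_n(m)\ge0$, with $\eta=\infty$ if $m\ge na$. We first compare $P_0$ with $\Gamma_n(m)$.

\emph{Case 1:} $m\le n\phi'(t^*)+3a$. Then $m/n\to\mu$. By \eqref{fact}, $n\phi''\ge ca^2$ between $t^*$ and $\eta$ if $\eta>t^*$. So $\eta\in\cR$ for a suitable $Z$, and Lemma \ref{lem:range}(b) gives $P_0\sim\Gamma_n(m)$.

\emph{Case 2:} $m>n\phi'(t^*)+3a$. For $x\ge3a$ we have $w_{t^*}(x)\ge cw_{t_0}(a)e^{3u}=ce^u/(na)$. Under $\P_{a,t^*}$, the event $m-S_{n-1}\ge3a$ has probability at least $c$. Thus
\be\label{case2}
a^{-1}e^{n\phi(t^*)-mt^*}\le Ce^{-u}P_1.
\ee
By Lemma \ref{lem:range}(b) and \eqref{fact}, both $P_0$ and $\Gamma_n(m)$ are at most a constant times the left side.

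In both cases $P_0-\Gamma_n(m)=o(P)$. Next take the chords with $v_0=a$, so that $t_j\le t_0$. For this proof, redefine
\[
\tau_j=\min(t_j,\eta),\qquad H_j=n\exp\bigl(\psi_j+(n-1)\phi(\tau_j)-m\tau_j\bigr).
\]
We claim that $\sum_jH_j\le CP$. For the indices with $t_j\le\eta$, restrict \eqref{LB} to $M_{n-1}\le a$ and apply Lemma \ref{lem:feige} to $\P_{a,t_j}$. If there are other indices, then $\eta<t_0$, and Case 1 gives $e^{-I_n(m)}\le CaP$. Lemma \ref{lem:chords} at $k=a$ gives $n\sum_je^{\psi_j}\le C\omega/a$. So these indices contribute at most $C\omega P$.

On $J_j$ we have $p(x)\le Ae^{\psi_j-\tau_jx}$. By Lemma \ref{lem:potter} and \eqref{cutoff},
\[
n\sum_{a<k\le v_j}w_{\tau_j}(k)\le C\rho^*(a)\,nU_a(t_0)\sum_{k>a}k^{-3}(k/a)^{1/2}\le C\rho^*(a).
\]
Decomposing according to the maximum, we obtain
\[
P_2\le An\sum_je^{\psi_j-m\tau_j}\bigl(G_{v_j}(\tau_j)^{n-1}-G_a(\tau_j)^{n-1}\bigr)\le C\rho^*(a)P,
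\]
which is \eqref{onejump}. Finally $P_1=n\sum_{x>a}p(x)Q(m-x)$, so Lemma \ref{lem:tv} yields
\[
\Bigl|P_1-n\sum_{x>a}p(x)\Gamma_r(m-x)\Bigr|\le An\sum_je^{\psi_j-m\tau_j}\sum_ye^{\tau_jy}|Q(y)-\Gamma_r(y)|=o(P).
\]
This proves \eqref{two}, and also its variant with $\Gamma_n$ in both terms.

Now suppose $\Delta(k)/\log k\to\infty$. Then $a\asymp\sqrt n$, and $\rho^*(a)$ and $\omega$ are smaller than any power of $n$; in particular $u\gg\log n$. For $t\in\cR$ and $1\le k\le a$ we have $w_t(k)\le C(e^{-\Delta(k)}+w_t(a))$. So the laws $\P_{a,t}$ have uniformly bounded moments of each order, and their masses at $0$ and $1$ are bounded below. The local Edgeworth expansion \cite[Chapter VII]{Pe} is uniform under these conditions, and its term of order $n^{-1/2}$ vanishes at the mean. Hence
\[
\P(S_r=y,M_r\le a)=(1+O(1/n))\,\Gamma_r(y)\qquad(r\in\{n-1,n\},\ y\ge r\mu/2,\ \eta_r(y)\in\cR).
\]
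This improves Case 1. In Lemma \ref{lem:tv} with $r=n-1$, all other $y$ have $|z|\ge c\min(u,\sqrt n)$. By \eqref{tails} the $o(1)$ in that lemma becomes $O(1/n)$. The remaining errors are $O(e^{-u}+\rho^*(a))$. \qed

\subsection{Necessity: proof of Theorem \ref{thm:converse}}
Suppose that \eqref{L} fails. We first find infinitely many $a$ such that, with $t_0=h(a)$ and $w=w_{t_0}$,
\be\label{flat}
w(k)\le Ck^{-5/2}\quad(1\le k\le a),\qquad U_a(t_0)\le Ca^3w(a).
\ee
Since $\sigma^2<\infty$, the sequence $g(k)=q(k)-\frac52\log k$ tends to infinity; say $g>0$ from $k_0$ on. Then $\vartheta(a)=\min_{k_0\le k\le a}g(k)/k$ is positive and decreases to $0$. Call $a$ \emph{good} if $h(a)\le\vartheta(a)$. A good $a$ satisfies the first bound in \eqref{flat}.

If $a$ is not good and $\vartheta(a)<\vartheta(a-1)$, then $g(a)=a\vartheta(a)$ and
\[
(a-1)\vartheta(a-1)\le g(a-1)\le g(a)-h(a)+C/a\le(a-1)\vartheta(a)+C/a.
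\]
If only finitely many $a$ were good, summation would give $\vartheta(a)=O(1/a)$, contradicting $g\to\infty$. If all large $a$ are good, we choose a sequence with $\rho(a)\ge c$. Otherwise there are infinitely many good $a$ for which $a+1$ is not good. For these, $h(a+1)>\vartheta(a+1)=g(a+1)/(a+1)$, so $\Delta(a)\le\Delta(a+1)<\frac52\log(a+1)$. Then $a^3w(a)\ge c\sqrt a\ge cU_a(t_0)$. This proves \eqref{flat}.

We have $w(k)\ge cw(a)$ for all $k$. By \eqref{flat} and monotonicity, $w(\lfloor a/2\rfloor)\le Cw(a)$. Convexity of $h$ then gives
\[
ca^2\bigl(h(a)-h(a+1)\bigr)\le\sum_{a/2<k\le a}\bigl(h(k)-h(a)\bigr)\le C.
\]
Using convexity again, $h(a)-h(k)\le Ck/a^2$ for $k\ge a$. Hence
\be\label{quad}
w(k)\le w(a)e^{C_1k^2/a^2}\qquad(k\ge a).
\ee

Fix a small $\kappa>0$; the constants below do not depend on it. Set
\[
n=\lfloor\kappa a^2/U_a(t_0)\rfloor,\qquad m=\lceil n\phi'(t_0)+\zeta a\rceil,\qquad\mathcal E=a^{-1}e^{n\phi(t_0)-mt_0},
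\]
where $\phi=\phi_a$ and $\zeta\in\{1/8,4\}$. Cutoffs exist by \eqref{flat}, so a subsequence of these pairs $(n,a)$ is part of a cutoff. We have $naw(a)\asymp\kappa$, $a=o(n)$, $G_a(t_0)\to1$ and $\phi'(t_0)\to\mu$. Also $n\phi'(t_0)\ge n\mu-n\E[X;X>a]=n\mu-o(a)$. So $n\mu\le m\le2n\mu$ for large $a$.

Lemma \ref{lem:llt}(b) gives $P_0\le C\sqrt\kappa\,\mathcal E$. On the event $ia<M_n\le(i+1)a$, $i\ge1$, use the tilt $\tau=t_0-(C_1+1)(i+1)/a$. By \eqref{quad}, $w_\tau(k)\le w(a)e^{-(i+1)k/a}$ for $a<k\le(i+1)a$. Moreover $n\phi''\le C\kappa a^2$ on $(-\infty,t_0]$. The contribution of this event to $P$ is thus at most
\[
nw(a)e^{-i^2-m\tau}G_{(i+1)a}(\tau)^{n-1}\le\frac{C\kappa}ae^{-i^2+n\phi(\tau)-m\tau}\le C\kappa\,\mathcal E\,e^{-i^2+Ci+C\kappa i^2}.
\]
For small $\kappa$, summation gives $P\le C\sqrt\kappa\,\mathcal E$.

Let $\zeta=4$. By Chebyshev's inequality, $\P_{a,t_0}(m-S_{n-2}\ge3a)\ge1/2$. An integer that is at least $3a$ splits into two parts exceeding $a$ in at least $a-1$ ways. So $P_2\ge cn^2a^2w(a)^2\mathcal E\ge c\kappa^2\mathcal E$, and \eqref{onejump} fails.

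Let $\zeta=1/8$ and write $\eta=\eta_n(m)=t_0+v/a$. For $t_0\le t\le\eta$, \eqref{fact} and the terms $k\ge a/2$ give $n\phi''(t)\asymp nU_a(t)\ge c\kappa a^2e^{a(t-t_0)/2}$. Since $\int_{t_0}^\eta n\phi''\le a/8+1$, we get $e^{v/2}\le C/\kappa$. As $U_a'\le aU_a$, we also get $nU_a(\eta)\le Ca^2$. By convexity, $I_n(m)\le mt_0-n\phi(t_0)+v/8+o(1)$. Therefore
\[
\Gamma_n(m)\ge ce^{-v/8}\mathcal E\ge c\kappa^{1/4}\mathcal E\ge c\kappa^{-1/4}P.
\]
So \eqref{two} fails if $\kappa$ is small. \qed

\subsection{Critical point: proof of Theorem \ref{thm:closed}}
Take $t_0=q'(a)$, and write $f=f_n$ and $\xi=(1+\delta)\max(x_n^*,\sqrt n)$. By \eqref{moment}, \eqref{upper} and dominated convergence, $\phi''\asymp1$ on $\cR$, and $\phi''(t)\to\sigma^2$ if $t\to0$ within $\cR$. Cases 1 and 2 above then show that the first term of \eqref{closed} equals $\Gamma_n(m)+o(P)$.

Split $n\sum_{x>a}p(x)\Gamma_n(m-x)$ into $\Sigma_-+\Sigma_+$ according to whether $x<\xi$ or $x\ge\xi$. Each term is at most $C\sqrt n\,e^{-f(x)}$. Assumption \ref{ass:smooth} gives
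\be\label{ratio}
(y/x)^{-C}\le q''(y)/q''(x)\le(y/x)^{-c}\qquad(y\ge x,\ x\text{ large}).
\ee
Also $x|q''(x)|\le2q'(x/2)\to0$, so $x_n^*=o(n)$.

\emph{The sum $\Sigma_+$.} We have $f'(x)=q'(x)-\eta_n(m-x)$. If $x\ge\xi$ and $f'(x)=O(n^{-1/2})$, then $\eta_n(m-x)$ lies in $\cR$ and tends to $0$. Hence
\be\label{fsec}
f''(x)=q''(x)+\frac{1+o(1)}{n\sigma^2}\asymp\frac1n.
\ee
So $f$ has at most one critical point $x_n\ge\xi$. Its minimizer $\hat x$ on $[\xi,\infty)$ is $x_n$ if this point exists, and $\xi$ otherwise. Moreover
\[
f(x)\ge f(\hat x)+c|x-\hat x|/\sqrt n-C\qquad(x\ge\xi).
\]
Thus $\Sigma_+=O(ne^{-f(\hat x)})$, with a matching lower bound if $x_n$ exists. If $\hat x-\xi\gg\sqrt n$, then \eqref{ratio}, \eqref{fsec} and dominated convergence show that $\Sigma_+$ is equivalent to the second term of \eqref{closed}.

\emph{The remaining range.} It suffices to argue along subsequences. If $m>3n\mu$, then $\Sigma_-=0$ and $\hat x-\xi\ge cn$, and we are done. So let $m\le3n\mu$. We may assume that each of $x_n^*/\sqrt n$ and $(\hat x-\xi)/\sqrt n$ is bounded or tends to infinity.

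If $x_n^*\gg\sqrt n$, set $Y=(1+\delta_0)x_n^*$, where $\delta_0$ is a small constant depending only on $q$ and $\delta<\delta_0$. Otherwise let $Y$ be a large constant times $\sqrt n$. Then $\xi\le(1-c)Y$, and also $\hat x\le(1-c)Y$ if $\hat x-\xi=O(\sqrt n)$. It remains to prove
\be\label{barrier}
ne^{-f(x)}\le o(P)\,e^{-cx/\sqrt n}\qquad(a<x\le(1-c)Y).
\ee
Indeed, this gives $\Sigma_-=o(P)$. When $\hat x-\xi=O(\sqrt n)$, it also shows that $\Sigma_+$ and the second term of \eqref{closed} are $o(P)$.

Extend $f$ to $[0,a]$ by replacing $q$ with its tangent at $a$. Then $ne^{-f(0)}=\omega a^{-1}e^{-I_n(m)}=o(P)$. Next, $ne^{-f(Y)}=O(\Sigma_+)=O(P)$. This is clear if $x_n$ exists. If it does not, then $f'>0$ on $[\xi,Y]$, so there $\eta_n(m-x)\in[t_-,t_0]$ and the terms of $\Sigma_+$ are at least $c\sqrt n\,e^{-f(Y)}$.

For $0\le v\le Y$, the laws $\P_{a,\eta_n(m-v)}$ converge to $p$. Fatou's lemma gives
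\[
-n\sigma^2f''(v)\ge n\sigma^2|q''(v)|\1_{\{v>a\}}-1-o(1).
\]
We insert this in the identity
\[
f(x)=\Bigl(1-\frac xY\Bigr)f(0)+\frac xYf(Y)+\int_0^Y\frac{\min(x,v)\,(Y-\max(x,v))}Y\,\bigl(-f''(v)\bigr)\,dv.
\]
If $Y=O(\sqrt n)$, the integral is at least $-C$. Suppose $x_n^*\gg\sqrt n$. By \eqref{ratio}, $-n\sigma^2f''$ is at least $c$ on $[Y/4,Y/3]$ and at least $-C\delta_0$ on $[a,Y]$. On $[0,a]$, which has length $o(Y)$, it is at least $-2$. The kernel is at most $x(Y-x)/Y$, and at least one sixth of this on $[Y/4,Y/3]$. So for small $\delta_0$ the integral is at least $cx(Y-x)/n-C$ in both cases. Together with the bounds at $0$ and $Y$, this gives \eqref{barrier}. \qed

\appendix
\section{Proofs of Corollary \ref{cor:EJU} and Proposition \ref{prop:example}}\label{app}

\begin{proof}[Proof of Corollary \ref{cor:EJU}]
We have $t^*=O(q(a)/a)=O(n^{-(1-\alpha)/2})$. By the last part of the proof of Theorem \ref{thm:two}, every derivative of $\phi$ is bounded on $\cR$. The derivatives at $0$ differ from the cumulants of $X$ by less than any power of $n$. Taylor's formula for the Legendre transform gives $I_n(n\mu+y)=I_{nr}(y)+o(1)$ whenever $-C/a\le\eta_n(n\mu+y)\le t^*+C/a$.

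Hence $f_{nr}=f_n+o(1)$ on $|x-x_n|\le\sqrt n$, and (a) follows from \eqref{fsec} and \eqref{ratio}. We also get (b) for $N\le N':=n\phi'(t^*)-n\mu+3a$. The function $I_{nr}(N)-(n\mu+N)t^*+n\phi(t^*)$ is convex for $N=o(n)$. It is $o(1)$ at $N'-3a$ and at least $c$ at $N'$, so it is positive beyond $N'$. There both versions of the first term are $o(P)$ by \eqref{case2}.

For (c), the range $N>n\mu$ belongs to Case 2. For $N\le n\mu$ we have $I_n(m)\ge cN^2/n\gg N^\alpha$, whereas the central limit theorem for $S_{n-1}$ gives $P\ge\exp(-CN^\alpha)$.

Finally, assume \cite[Assumption 2.1]{EJU}. Its parts (ii) and (v) give $q(x)-xq'(x)\ge(1-\alpha)q(x)\gg\log x$ and $q(x)=O(x^\alpha)$. With parts (i) and (iv), all our hypotheses hold. Put $N_n^*=x_n^*+n\sigma^2q'(x_n^*)$. By \cite[Lemma 2.6]{EJU}, whose proof uses no analyticity, $\sqrt n\ll x_n^*\asymp N_n^*=O(n^{1/(2-\alpha)})$. The point $x_n$ exists if and only if
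\[
N\ge\xi+n\bigl(\phi'(q'(\xi))-\mu\bigr)=(1+o(1))N_n^*+\int_{x_n^*}^\xi\bigl(1-n\sigma^2|q''(v)|\bigr)\,dv.
\]
The integral lies between $c_\delta x_n^*$ and $\delta x_n^*$. So the second term is absent if $N\le(1+o(1))N_n^*$, and present, for small $\delta$, if $\liminf N/N_n^*>1$. If $N\gg n^{1/(2-\alpha)}$, then $x_n=N+O(N_n^*)\gg x_n^*$ and the square root tends to $1$. These are the three regimes of \cite{EJU}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Let $Y_0=0$. Define recursively a step function $\kappa$ and $\tilde\Delta(x)=160+\int_0^xv\kappa(v)\,dv$ by
\[
y_i=\exp\bigl(\tfrac25\tilde\Delta(Y_{i-1})\bigr),\qquad Y_i=2^{-i}y_i^2,\qquad\kappa=y_i^{-2}\ \text{ on }[Y_{i-1},Y_i).
\]
By induction, $y_i\ge\exp(4^{i+2})$ and $Y_{i-1}\le y_i\le Y_i/2$. Indeed, these inequalities imply $y_{i+1}\ge\exp(4^{-i}y_i^2/10)\ge e^{y_i}$.

Thus $\kappa$ is nonincreasing and integrable. Define $q$ by $q'(x)=\int_x^\infty\kappa$ and $\sum_ke^{-q(k)}=1$. On $[Y_{i-1},Y_i]$ we have $q'\ge2^{-i-2}$, so $q(x)-q(0)\ge x/\log x$ for large $x$. Assumption \ref{ass:main} holds and $h$ is convex. Since $q-xq'=\tilde\Delta+\mathrm{const}$, at $k=\lfloor y_i\rfloor$ we get
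\[
\Delta(k)\le\tilde\Delta(y_i)+C\le\tfrac52\log k+C.
\]
Under \eqref{L}, Lemma \ref{lem:potter} would give $k^{5/2}e^{-\Delta(k)}\to0$. So \eqref{L} fails, and Theorem \ref{thm:converse} applies.
\end{proof}

\end{document}
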